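\documentclass[a4paper,11pt,leqno]{amsart}
\usepackage{amssymb,latexsym}
\usepackage[T1]{fontenc}

\newcommand{\C}{{\mathcal C}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\Zed}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathsf{1}}
\newcommand{\End}{\mathsf{End}}
\newcommand{\Ob}{\mathsf{Ob}}
\newcommand{\tr}{\mathsf{tr}}
\newcommand{\RPB}{\mathsf{RPB}}
\newcommand{\Pl}{\mathsf{Pl}}
\newcommand{\Rib}{\mathsf{Rib}}
\newcommand{\Ch}{\mathsf{Ch}}
\newcommand{\Turb}{\mathsf{Turb}}
\newcommand{\m}{^{-1}}

\newtheorem{THEO}{Theorem}
\newtheorem{PROP}{Proposition}
\newtheorem{COR}{Corollary}
\newtheorem{LEM}{Lemma}
\newenvironment{DEF}{\par\smallskip\noindent{\sc Definition.}}{\par\smallskip}
\newenvironment{REM}{\par\smallskip\noindent{\sc Remark.}}{\par\smallskip}
\newenvironment{PROOF}{\par\noindent{\sc Proof.}}{$\,\Box$\par\smallskip}

\title{Twists, Charts and Tangle Invariants}
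\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Brugui\`eres proved that a sovereign category with a self-dual twist, braided or not, gives invariants of turban tangles if it satisfies three infinite families of conditions: ambidexterity, sphericity and interchange. We prove a universal property which needs none of them. The free sovereign category with a self-dual twist is the category of \emph{charted graphs}: ribbon graphs in space, equipped with an embedding of the same abstract graph in the plane. In particular, every such category gives invariants of framed links. Ambidexterity is automatic. A trace condition decides whether the chart can be forgotten, and for a fusion category it is a finite computation. In general no finite list of axioms will do: turban categories are not finitely axiomatizable.
\end{abstract}

\maketitle

\begin{verse}
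He had bought a large map representing the sea,\\
Without the least vestige of land:\\
And the crew were much pleased when they found it to be\\
A map they could all understand.
\end{verse}
\hfill {\small Lewis Carroll, \emph{The Hunting of the Snark}}

\tableofcontents

\section*{Introduction}

The usual route from categories to link invariants is Shum's theorem that ribbon tangles form the free tortile (or ribbon) category \cite{Sh}, together with its counterpart for ribbon graphs \cite{RT}. Brugui\`eres \cite{Br} noticed that links do not need the braiding. The duality and the twist already generate all \emph{turban tangles}, those in which any two distinct components cross an even number of times. He axiomatized twists in the absence of a braiding, and his main theorem \cite[Theorem 4]{Br} says that turban tangles form the free \emph{turban category}.

A turban category is a sovereign category with a self-dual twist, subject to three further conditions called ambidexterity, sphericity and interchange. Each of them is a family of equations indexed by all ribbon string links. Brugui\`eres left open whether the first is automatic, and he regarded the definition as provisional. Two questions remain. What do a sovereign structure and a self-dual twist give on their own? And can the turban conditions be replaced by finitely many axioms? This paper answers both.

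\medskip
A \emph{chart} of a ribbon graph is an embedding of the same abstract graph in the plane. For instance, a chart of a link is a system of disjoint oriented circles, one for each component. Our main result is that \emph{charted graphs form the free sovereign category with a self-dual twist} (section 4, Theorem 2). There is no further hypothesis, and the graphs may carry arbitrary coupons. A turban tangle without closed components has only one chart, and a link has a canonical one. So every sovereign category with a self-dual twist gives invariants of both. The main step of the proof also shows that a self-dual twist is always ambidextrous, even without a sovereign structure (section 3, Theorem 1).

The only role of sphericity and interchange is thus to make the invariants independent of the chart. In section 5 we give a necessary and sufficient condition for this, for tangles and for graphs (Theorem 3). This recovers the functor of Brugui\`eres and extends his universal property to graphs.

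The answer to the second question is no. No set of identities of bounded size, valid in tortile categories, makes the invariants of tangles independent of the chart. This remains so if one adds all interchange identities, or all sphericity identities (section 6, Theorem 4). Consequently turban categories cannot be defined by finitely many first-order axioms. For a given fusion category, on the other hand, the condition for graphs is a finite problem of linear algebra (section 7).

\medskip
We build on the invariants of pure braids and string links constructed in \cite{Br}, but our Theorems 1--4 do not use its main theorem. Staic \cite{St} independently obtained pure braid representations and knot invariants from an equivalent structure; see \cite{PSV} for the comparison. The topological method descends from the work of Hilden and Birman on plats \cite{Hi,Bi}, and from that of Mostovoy and Stanford on closures of pure braids \cite{MS}. We also borrow the handle sliding argument of skein theory \cite{Pr}.

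\section{Conventions and notations}

\subsection{Monoidal categories and twists}
We follow the conventions of \cite{Br}. Categories are small, monoidal categories are strict with unit $I$, and diagrams are read upwards. A \emph{duality} $(X,Y,e,h)$ consists of morphisms $e:X\otimes Y\to I$ and $h:I\to Y\otimes X$ satisfying the two zigzag identities. Then $Y=X^\vee$ is a right dual of $X$, and $X$ is a left dual of $Y$.

In a \emph{sovereign} (or pivotal) category, each object has a chosen right dual $(X^*,e_X,h_X)$ and a chosen left dual $(X^*,\eps_X,\eta_X)$, and the two choices define the same monoidal functor. For $a\in\End(X\otimes Y)$ and $b\in\End(Y\otimes X)$ we have partial traces in $\End(X)$:
$$\tr^r_Y a=(\id\otimes e_Y)(a\otimes\id)(\id\otimes\eta_Y),\qquad
\tr^l_Y b=(\eps_Y\otimes\id)(\id\otimes b)(h_Y\otimes\id).$$

Let $\theta$ be a natural automorphism of the identity functor. Given objects $X_1,\dots,X_n$ and an interval $A\subset\{1,\dots,n\}$, put $X_A=\bigotimes_{i\in A}X_i$ and $\theta_A=\id\otimes\theta_{X_A}\otimes\id$. One calls $\theta$ a \emph{twist} if $\theta_I=\id_I$ and, on any product of four objects,
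$$\theta_{12}\m\,\theta_{123}\,\theta_{23}\m\,\theta_{234}\,\theta_{34}\m
=\theta_{34}\m\,\theta_{234}\,\theta_{23}\m\,\theta_{123}\,\theta_{12}\m .$$
In a category with right duals, the twist is \emph{self-dual} if $\theta_X$ and $\theta_{X^\vee}$ are dual morphisms for all $X$. Any $a:U\otimes V\to I$ factors through the evaluation of $U$, and any $b:I\to U\otimes V$ factors through the coevaluation of $V$. By naturality, a self-dual twist therefore satisfies
\begin{equation}\label{sd}
a(\theta_U\otimes\id)=a(\id\otimes\theta_V),\qquad(\theta_U\otimes\id)b=(\id\otimes\theta_V)b .
\end{equation}
By a \emph{twisted sovereign category} we always mean a sovereign category with a self-dual twist. A \emph{twisted functor} is a strict monoidal functor which preserves the twist.

\subsection{Pure braids and string links}
Let $\RPB_n$ be the group of ribbon pure braids on $n$ strands. It is generated by the full twists $t_A$ of the intervals $A$ of strands. The elements $t_i$, which only change a framing, are central, and $t_A$ commutes with $t_{A'}$ when $A\subset A'$.

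If $L$ is a ribbon string link on $n$ strands and $1<i<n$, the \emph{contraction} $c_iL$ is obtained by joining the outputs $i-1,i$ by a cap and the inputs $i,i+1$ by a cup. A strand is \emph{trivial} if, taken alone, it is unknotted with framing $0$. We use the following facts from \cite[Theorem 2, Theorem 3 and its proof, Corollary 1]{Br}.

\smallskip
(B1) In a category with a twist, there is a homomorphism $P\mapsto[P]$ from $\RPB_n$ to the natural automorphisms of $X_1\otimes\dots\otimes X_n$, such that $[t_A]=\theta_A$.

(B2) If the category has right duals and the twist is self-dual, this extends to an isotopy invariant $[L]$ of ribbon string links, with $[LL']=[L][L']$ and $[L\otimes L']=[L]\otimes[L']$. If the $i$-th strand of $L$ is trivial, then
$$[c_iL]_{\dots,Z,\dots}=(\id\otimes e_Z\otimes\id_Z\otimes\id)\,[L]_{\dots,Z,Z^\vee,Z,\dots}\,(\id\otimes\id_Z\otimes h_Z\otimes\id).$$

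(B3) Every ribbon string link is obtained from a ribbon pure braid by successive contractions along trivial strands.

\smallskip
In (B1), replacing a strand by $k\ge0$ parallel strands amounts to colouring it by a product of $k$ objects, as one sees on the generators. In particular a strand coloured by $I$ may be deleted.

With left duals, the left-right reversal of (B2) gives a second invariant $\overleftarrow{L}$, which also extends (B1). The twist is \emph{ambidextrous} if $\overleftarrow{L}=[L]$ for all $L$.

\subsection{Planar diagrams and ribbon graphs}
A \emph{signature} $S$ is a set of colours together with a set of coupon labels, each having a source and a target which are words in signed colours. A \emph{planar diagram} $\Gamma$ is a graph embedded in a square, with labelled coupons, oriented coloured edges, inputs on the bottom side and outputs on the top side. Circles count as edges. We think of a coupon as a vertex with its edges in a given order, and isotopies may rotate it. Planar diagrams up to isotopy form a sovereign category $\Pl(S)$.

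An \emph{interpretation} of $S$ in a sovereign category $\C$ assigns objects to the colours and morphisms to the labels. It defines a strict monoidal \emph{evaluation functor} $\Pl(S)\to\C$; this is the usual graphical calculus \cite{FY}, \cite[Chapter 2]{TV}.

We regard the square as the vertical middle plane of a cube. Ribbon graphs in the cube form a tortile category $\Rib(S)$, and any interpretation of $S$ in a tortile category extends to a functor on $\Rib(S)$ preserving duality, braiding and twist \cite[Chapter I]{Tu}.

A connected component of $\Gamma$ is \emph{closed} if it has no input or output. If $\Gamma$ has no closed component, all its faces are discs. Any isomorphism from $\Gamma$ to another planar diagram, respecting labels, orientations, the order of edges at coupons and the boundary points, is then induced by a planar isotopy. Likewise, a closed connected diagram is determined by its abstract graph and the choice of its outer face. We call these two facts \emph{rigidity}.

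\section{Charted graphs}

Let $N(\Gamma)$ be the surface, made of discs, bands and annuli, obtained by thickening a planar diagram $\Gamma$ in the square.

\begin{DEF}
A \emph{charted graph} is a pair $(\Gamma,\varphi)$. Here $\Gamma$ is a planar diagram, called the \emph{chart}, and $\varphi$ is an embedding of $N(\Gamma)$ in the cube, which is the inclusion near the inputs and outputs and avoids the boundary elsewhere. We identify $(\Gamma,\varphi)$ with $(\Gamma,\varphi')$ when $\varphi$ and $\varphi'$ are isotopic, and with $(H\Gamma,\varphi H\m)$ when $H$ is the end of a planar isotopy.
\end{DEF}

So a charted graph consists of a ribbon graph, a planar diagram, and an isomorphism between their abstract graphs. The chart need not be a projection of the ribbon graph.

Stacking and juxtaposition make charted graphs a monoidal category $\Ch(S)$. It contains $\Pl(S)$, with $\varphi$ the inclusion. Define its twist to be the full twist, charted by vertical lines. Then \emph{$\Ch(S)$ is a twisted sovereign category}. Indeed, each axiom holds for the charts because $\Pl(S)$ is sovereign, it holds for the ribbon graphs because $\Rib(S)$ is tortile, and in both cases the standard isotopy matches each coupon and each edge with itself.

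Let $\Turb(S)$ be the image of the forgetful functor $\Ch(S)\to\Rib(S)$. When $S$ is a set of colours $\Lambda$ without coupon labels, this is the category of $\Lambda$-coloured turban tangles, by \cite[Proposition 1]{Br}.

\subsection{Transversals}
A \emph{transversal} of $\Gamma$ is an oriented arc $\gamma$ embedded in the open square, which has its ends off $\Gamma$, misses the coupons and is transverse to the edges. It is \emph{full} if it meets every edge. Thicken $\gamma$ to a thin rectangle $B$, and $B$ to a box $\widehat B$ in the cube. If $\gamma$ meets $\Gamma$ in $n$ points and $L$ is a ribbon string link on $n$ strands, let $\varphi_{\gamma,L}$ be the embedding of $N(\Gamma)$ obtained by replacing the $n$ strands in $\widehat B$ by $L$.

In the rest of this section we ignore coupons without edges, which have no effect on the isotopy class of an embedding.

Let $\gamma$ be full. A component of $\Gamma$ outside $B$ is either an arc from $B$ to the boundary of the square, or a \emph{star}: an arc with both ends on $\partial B$, or a coupon with all its legs ending on $\partial B$. For each star $p$, draw an arc along the outer side of $p$, with ends on $\partial B$. Extend it in front of and behind the square to a disc with boundary on $\partial\widehat B$, the \emph{dome} of $p$. We take the domes disjoint.

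The domes cut the exterior of $\widehat B$ into one ball for each star and an outer spherical shell, which the remaining arcs cross radially. Thicken the domes slightly, and let $O_p$ be what is left of the ball of $p$. It is a regular neighbourhood of $p$ in the exterior of $\widehat B$. The complement $M$ of the balls $O_p$ in the cube is then \emph{the box $\widehat B$, with a $2$-handle attached along the boundary of each dome, and a collar}.

\begin{LEM}\label{exist}
If $\gamma$ is a full transversal of the chart of $(\Gamma,\varphi)$, then $\varphi$ is isotopic to $\varphi_{\gamma,L}$ for some ribbon string link $L$.
\end{LEM}

\begin{PROOF}
The stars thicken to disjoint discs in $N(\Gamma)$. After an ambient isotopy, $\varphi$ is the inclusion on these discs and maps the rest of $N(\Gamma)$ into $M$. The rest is a system of framed arcs. Push it out of the collar and, by general position, off the cocores of the handles. It then lies in $\widehat B$. It joins the endpoints in the same way as $\Gamma\cap B$, so it is a string link.
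\end{PROOF}

\subsection{Cuts}
A \emph{cut} is a full transversal which is horizontal, points to the right, and contains all the points of $\Gamma$ at its height. Number these points $1,\dots,n$. Each star lies above or below the cut. Its \emph{block} is the smallest interval $A$ containing its feet; we speak of upper and lower blocks. Its dome is attached along a round curve $\delta_A$ surrounding $A$ in the top or bottom face of $\widehat B$.

\begin{LEM}\label{moves}
Let $\gamma$ be a cut. If $\varphi_{\gamma,L}$ and $\varphi_{\gamma,L'}$ are isotopic, then $L$ and $L'$ are related by isotopies, the following moves, and their inverses:
\begin{enumerate}
\item[(i)] $L\mapsto t_AL$ for an upper block $A$, or $L\mapsto Lt_A$ for a lower block $A$;
\item[(ii)] a \emph{slide} over an upper or lower block $A$, that is, the band sum of a strand with a $0$-framed copy of $\delta_A$ pushed slightly into $\widehat B$.
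\end{enumerate}
\end{LEM}

\begin{PROOF}
Extend the isotopy to an ambient isotopy $H_t$, fixed on the boundary of the cube. The map $H_1$ is the identity on the thickened stars, so we may assume it is the identity on the balls $O_p$. Restricting $H_t$ to these $k$ balls gives a loop of embeddings. The space of such embeddings has the homotopy type of $\mathrm{Conf}_k(\mathbb R^3)\times SO(3)^k$, where $\mathrm{Conf}_k$ is the ordered configuration space. Its fundamental group is $(\Zed/2)^k$.

Move (i) for the block of $p$ is realized by turning everything enclosed by the dome of $p$ once round a vertical axis. The class of this loop is the sum of the basis vectors of $p$ and of the stars nested in $p$. By triangularity, these classes form a basis. So after some moves (i) our loop is null-homotopic, and by the isotopy extension theorem we may assume that every $H_t$ fixes the balls.

Now $L$ and $L'$ are isotopic in $M$. A generic isotopy crosses the cocores of the handles finitely many times. Between crossings it can be pushed into $\widehat B$, and each crossing is a slide (compare \cite[Lemma 4.1]{Pr}).
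\end{PROOF}

\section{Slides and ambidexterity}

In this section $\C$ is a monoidal category with right duals and a self-dual twist. It need not be sovereign.

\begin{THEO}\label{ambi}
If $\C$ also has left duals, its twist is ambidextrous.
\end{THEO}

The following lemma is the algebraic core of both this theorem and the next.

\begin{LEM}\label{slide}
Let $L$ be a ribbon string link coloured by $X_1,\dots,X_n$, and let $A$ be an interval. If $L'$ is obtained from $L$ by a slide over $\delta_A$ in the top face, then
$$(\id\otimes a\otimes\id)[L']=(\id\otimes a\otimes\id)[L]\quad\text{for all }a:X_A\to I.$$
If the slide is in the bottom face, then $[L'](\id\otimes b\otimes\id)=[L](\id\otimes b\otimes\id)$ for all $b:I\to X_A$.
\end{LEM}

\begin{PROOF}
Let $s$ be the strand which slides, and put $Z=X_s$. The curve $\delta_A$ lies in a horizontal plane $\Pi$ just under the top face, and the band lies under $\Pi$. Mark two points $z,z'$ of $\Pi$, in this order, immediately to the left of the $s$-th output.

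Move $\delta_A$ in $\Pi$, avoiding the strands, to a curve $\delta$ which passes close to $z$ and leaves the segment $[z,z']$ outside. If this segment lies between two points of $A$, we do so by making a dent in $\delta_A$, from the front or from the back as we please. Otherwise we extend a thin tongue from $\delta_A$ towards $z$. Move the end of the band along $\delta$ until it is close to $z$.

Push a finger of the strand $s$ along the band, until the strand rises through $\Pi$ at $z$, forms a small cap, and comes down at $z'$. Then pull the part just under $z'$ down to the bottom face along a monotone path, with framing $0$, ending just to the right of the $s$-th input. This gives a string link $L_1$ on $n+2$ strands, whose strand $s+1$ is trivial, such that
$$L=c_{s+1}L_1,\qquad L'=c_{s+1}(P^{\pm1}L_1).$$
Here $P$ is the $0$-framed pure braid in which the point $z$ travels once along $\delta$ while the other points stay still. Let $E$ be the morphism which applies $e_Z$ to the strands $z,z'$, and then $a$ to the strands of $A$. By (B2), it suffices to prove that $E[P]=E$.

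Suppose first that $z,z'$ do not lie between two points of $A$. The strands of $A$ are then consecutive and parallel in $P$, and may be treated as one strand coloured by $X_A$. By naturality, $a$ passes through $[P]$ and changes this colour to $I$. Deleting that strand from $P$ leaves the trivial braid. So $E[P]=E$.

Suppose now that $z,z'$ divide $A$ into two parts, with products $U$ and $V$. Treating each part as one strand and omitting the strands outside $A$, we have four strands coloured by $U,Z,Z^\vee,V$, and $E=a(\id\otimes e_Z\otimes\id)$. The braids $Q\in\RPB_4$ such that $E[Q]=E$ form a subgroup. It contains
\begin{equation}\label{four}
t_{12}t_{34}\m,\qquad t_{234}t_1\m,\qquad t_3t_2\m,\qquad t_{23}.
\end{equation}
For the first two, apply \eqref{sd} to $E$. For the third, apply it to $e_Z$. For the last, use $e_Z\theta_{Z\otimes Z^\vee}=\theta_Ie_Z=e_Z$.

The $0$-framed braids in which strand $2$ turns once round strand $1$, round strand $3$, and round strands $3$ and $4$ together, are respectively
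$$x=t_{12}t_1\m t_2\m,\qquad y=t_{23}t_2\m t_3\m,\qquad w=t_{34}\m t_{234}t_2\m.$$
In $xw$, strand $2$ follows a simple loop round the three others. In $xwy\m$ it follows a simple loop which surrounds strands $1$ and $4$ and passes on one side of $[z,z']$. We choose the dent so that this loop is $\delta$. Then
$$P=xwy\m=(t_{12}t_{34}\m)(t_{234}t_1\m)\,t_{23}\m\,(t_3t_2\m),$$
and $E[P]=E$ by \eqref{four}.

For a slide in the bottom face, rotate all pictures through half a turn in their plane. This preserves full twists and contractions. The same proof applies, with $h_Z$ in place of $e_Z$ and the second half of \eqref{sd} in place of the first.
\end{PROOF}

\begin{PROP}\label{key}
Let $\gamma$ be a cut of a planar diagram, with $n$ points. Let $g$ be a morphism of $\C$ with source $X_1\otimes\dots\otimes X_n$, and $f$ a morphism with this target. Assume that, for each upper block $A$, $g$ factors through $\id\otimes a\otimes\id$ for some $a:X_A\to I$. Assume that, for each lower block $A$, $f$ factors through $\id\otimes b\otimes\id$ for some $b:I\to X_A$. If $\varphi_{\gamma,L}$ and $\varphi_{\gamma,L'}$ are isotopic, then
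$$g[L]f=g[L']f.$$
\end{PROP}

\begin{PROOF}
Apply Lemma \ref{moves}. Moves (i) preserve $g[L]f$, because $a\theta_{X_A}=a$ and $\theta_{X_A}b=b$. Moves (ii) preserve it by Lemma \ref{slide}.
\end{PROOF}

The hypothesis on $g$ and $f$ holds whenever they are the values of the parts of the diagram above and below the cut. One takes for $a$ or $b$ the value of the part enclosed by the dome.

\subsection*{Proof of Theorem \ref{ambi}}
Let $L$ be coloured by $X_1,\dots,X_n$, with product $X$. By the left-handed form of (B2) and (B3), $L$ is obtained from a ribbon pure braid $P$ by adding caps above and cups below, and $\overleftarrow L=g_0[P]f_0$, where $g_0$ is made of evaluations and $f_0$ of coevaluations. The zigzag identities give $g_0f_0=\id_X$. Take $X^\vee=X_n^\vee\otimes\dots\otimes X_1^\vee$, and put
$$g=(e_X\otimes\id_X)(g_0\otimes\id_{X^\vee}\otimes\id_X),\qquad
f=(f_0\otimes\id_{X^\vee}\otimes\id_X)(\id_X\otimes h_X).$$
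The picture of $gf$ is a planar diagram consisting of $n$ arcs, with a cut between $g$ and $f$. Inserting either $P\otimes\id\otimes\id$ or $\id\otimes\id\otimes L$ along the cut produces the string link $L$. By Proposition \ref{key},
$$\overleftarrow L=g([P]\otimes\id\otimes\id)f=g(\id\otimes\id\otimes[L])f=[L].\quad\Box$$

\section{The free twisted sovereign category}

\begin{THEO}\label{main}
The category of charted graphs is the free twisted sovereign category. That is, for any interpretation of a signature $S$ in a sovereign category $\C$ with a self-dual twist, the evaluation functor $\Pl(S)\to\C$ extends uniquely to a twisted functor
$$F:\Ch(S)\to\C.$$
\end{THEO}

If $\C$ is tortile, uniqueness shows that $F$ is the usual invariant of the underlying ribbon graph. In general we obtain the following.

\begin{COR}\label{links}
Let $\C$ be any twisted sovereign category.

(a) It defines isotopy invariants of coloured turban tangles without closed components.

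(b) It defines an isotopy invariant $J\in\End(I)$ of coloured framed oriented links, which is multiplicative under split union.

(c) For a coloured ribbon string link $L$, the right trace of $[L]$ depends only on the closure of $L$, as a coloured framed oriented link with ordered components.
\end{COR}

\begin{PROOF}
In (a) the chart is unique, by rigidity. In (b), use the chart made of unnested clockwise circles; any permutation of these circles is realized by a planar isotopy. In (c), use concentric clockwise circles.
\end{PROOF}

\subsection*{Proof of Theorem \ref{main}}
A \emph{presentation} of $(\Gamma,\varphi)$ is a finite family of disjoint transversals $\gamma_j$ of $\Gamma$, with ribbon string links $L_j$, such that inserting each $L_j$ along $\gamma_j$ gives an embedding isotopic to $\varphi$. Presentations exist by Lemma \ref{exist}.

Regard the rectangle round $\gamma_j$ as a coupon labelled by $[L_j]$. Here each strand of $L_j$ carries the colour of its edge, or the dual of this colour, according to the direction in which the edge crosses $\gamma_j$. The value of the resulting planar diagram is the \emph{value} of the presentation. It does not change when $\Gamma$ and the $\gamma_j$ are moved together by a planar isotopy. We show that it depends only on $(\Gamma,\varphi)$.

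\medskip
1) \emph{Two presentations have the same value if the transversals of the first are disjoint from those of the second.}

Choose an embedded arc from the left side of the square to the right side which contains all these transversals as oriented subarcs. We may take it in general position and meeting every edge. A planar isotopy makes it horizontal, and removing its two extremities gives a cut $\gamma$. Each presentation becomes a presentation on $\gamma$, whose string link is a tensor product of the $L_j$ and of vertical strands. Its value is unchanged, by (B2). Now apply Proposition \ref{key}.

\medskip
2) \emph{Any two presentations have the same value.}

By joining transversals as above, we may assume that each presentation has only one. Any two arcs in the open square are isotopic. So there are a horizontal segment $\gamma$ and a planar isotopy $(\Gamma_t,\varphi_t)$, $0\le t\le1$, of our charted graph, such that the two presentations are carried by $\gamma$ at times $0$ and $1$. Taking the isotopy generic, we may assume that no edge of any $\Gamma_t$ is entirely horizontal.

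For each $t$ and each edge of $\Gamma_t$, choose a short horizontal segment, not at the height of $\gamma$, which crosses this edge transversally. It still does so at nearby times. By compactness, finitely many segments serve for all times and all edges. After merging those which meet, we may assume them disjoint. Choose an embedded arc containing them and $\gamma$. Let $\gamma_u$, for small $u>0$, be parallel copies of this arc, disjoint from it and from each other.

Fix $t$. For small $u$, the arc $\gamma_u$ meets every edge of $\Gamma_t$. By Sard's theorem it is a full transversal for almost all such $u$. By Lemma \ref{exist}, each $\gamma_u$ which is a full transversal carries a presentation of $(\Gamma_t,\varphi_t)$. By 1), presentations on different $\gamma_u$ have the same value. Since there are at least two such arcs, all these presentations have a common value $v(t)$.

If $\gamma_u$ is a full transversal at time $t$, it remains one at nearby times, and the pair $(\Gamma_t,\gamma_u)$ changes only by a planar isotopy. So $v$ is locally constant, and $v(0)=v(1)$. Finally $\gamma_u$ is disjoint from $\gamma$. By 1) again, $v(0)$ and $v(1)$ are the values of the two given presentations.

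\medskip
3) \emph{Existence.} Define $F(\Gamma,\varphi)$ to be the value of any presentation. Stacking or juxtaposing presentations of two charted graphs gives a presentation of their composite or tensor product. So $F$ is a strict monoidal functor. The empty presentation shows that it extends the evaluation functor, and (B1) shows that it preserves the twist.

\medskip
4) \emph{Uniqueness.} By Lemma \ref{exist} applied to a cut, every charted graph is a composite $gLf$, where $g$ and $f$ are planar and $L$ is a string link charted by vertical lines. By (B3), $L$ is built from cups, caps and the braids $t_A^{\pm1}$. This also holds in $\Ch(S)$, since the chart of a string link is unique. So $\Ch(S)$ is generated by $\Pl(S)$, the twists and their inverses. $\Box$

\section{Forgetting the chart}

\begin{DEF}
An \emph{identity} is a pair $(u,v)$ of morphisms of $\Ch(S)$ with the same source and target, for some finite signature $S$. A twisted sovereign category \emph{satisfies} it if $F(u)=F(v)$ for every interpretation of $S$. The identity is \emph{tortile} if $u$ and $v$ have the same image in $\Rib(S)$.
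\end{DEF}

By Theorem \ref{main}, identities are just the equations one can write with variable objects and morphisms, composition, tensor product, duality and twist. Tortile identities are those which hold in all tortile categories. The sphericity and interchange conditions of \cite{Br} are examples.

We now state two conditions on a twisted sovereign category $\C$. When the strands of a string link $L$ are divided into a left group and a right group, write $L^\sigma=\sigma L\sigma\m$, where $\sigma$ is the braid which carries the left group across the right one, in front of it. The first condition is that, for all $L$ and all colours,
\begin{equation}\tag{T0}
\tr^r_Y\,[L]_{X_1,\dots,X_n,Y}=\tr^l_Y\,[L^\sigma]_{Y,X_1,\dots,X_n}.
\end{equation}

For the second, divide four strands into two groups of two, and put
$$\alpha=[t_{23}]_{X_1,X_2,Y_1,Y_2},\qquad\beta=[t_{23}^\sigma]_{Y_1,Y_2,X_1,X_2}.$$
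A \emph{conjugate pair} from $(X,Y)$ to $(X',Y')$ is a pair of morphisms $a:X\otimes Y\to X'\otimes Y'$ and $b:Y\otimes X\to Y'\otimes X'$, obtained by composing pairs of two kinds:
\begin{itemize}
\item $(f\otimes g,\,g\otimes f)$, for any morphisms $f$ and $g$;
\item $(\alpha,\beta)$ and its inverse, from $(X_1\otimes X_2,\,Y_1\otimes Y_2)$ to itself.
\end{itemize}
The second condition is that, for all conjugate pairs $(a,b)$ from any $(X,Y)$ to itself,
\begin{equation}\tag{T}
\tr^r_Y\,a=\tr^l_Y\,b.
\end{equation}

\begin{THEO}\label{forget}
Let $\C$ be a twisted sovereign category, and $\Lambda=\Ob\,\C$.

(a) The functor $F:\Ch(\Lambda)\to\C$ factors through the category $\Turb(\Lambda)$ of turban tangles if and only if $\C$ satisfies {\rm(T0)}.

(b) The category $\C$ satisfies all tortile identities if and only if it satisfies {\rm(T)}. Hence, for any signature $S$, $\Turb(S)$ is the free twisted sovereign category satisfying {\rm(T)}.
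\end{THEO}

In particular, (T) implies that $\C$ is a turban category in the sense of \cite{Br}.

\subsection*{Proof of Theorem \ref{forget}}
In $\Rib(S)$, closing the right group of strands of a graph $a$ on the right gives the same result as closing these strands of $\sigma a\sigma\m$ on the left. So (T0) is a family of tortile identities without coupons. By induction on its length, a conjugate pair is the value of two charted graphs whose ribbon graphs are conjugate by $\sigma$. So (T) also follows from tortile identities. This proves necessity.

For the converse, let $K$ be a closed component of a chart $\Gamma$, lying in a disc $\Delta$ which misses the rest $R$ of $\Gamma$. To \emph{relocate} $K$ is to erase it and draw it again in a small disc, in any face of $R$ and with any of its faces outermost. The ribbon graph is left unchanged. Starting with the innermost ones, we can relocate all closed components next to the right side of the square, unnested and with prescribed outer faces. By rigidity, any two charts of the same ribbon graph are therefore related by relocations. We must show that a relocation preserves $F$.

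Choose a full transversal $\gamma$ made of two consecutive arcs. The first, $\gamma_R$, starts in the face of $R$ where $K$ is to go, crosses every edge of $R$, and stays outside $\Delta$ until it ends on $\partial\Delta$. The second, $\gamma_K$, lies in $\Delta$, crosses every edge of $K$, and ends in the face of $K$ which is to become outermost. Let $X$ and $Y$ be the products of the colours met by $\gamma_R$ and $\gamma_K$. By Lemma \ref{exist}, $\gamma$ carries a presentation, with some string link $L$.

Cutting $K$ along $\gamma_K$ exhibits it as the right closure of a planar diagram, with value $k\in\End(Y)$ say. The value of our charted graph is thus the value of $R$, with the first of the coupons
\begin{equation}\label{two}
\tr^r_Y\big((\id\otimes k)[L]\big),\qquad\tr^l_Y\big((k\otimes\id)[L^\sigma]\big)
\end{equation}
inserted along $\gamma_R$. Inserting the second one instead gives a presentation of the same ribbon graph. In its chart, $K$ is a left closure, placed at the start of $\gamma_R$. This is the required relocation. It remains to see that the two coupons are equal.

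(b) We claim that $([L],[L^\sigma])$ is a conjugate pair. If $L=t_A^{\pm1}$, it is a pair of the first kind when $A$ lies within one group. It is a pair of the second kind when $A$ meets both groups, as one sees by treating parallel strands as one. So the claim holds for ribbon pure braids. In general, $L$ is a contraction of a pure braid $P$, by caps and cups each of which lies within one group. By Theorem \ref{main},
$$[L]=(g\otimes g')[P](f\otimes f'),\qquad[L^\sigma]=(g'\otimes g)[P^\sigma](f'\otimes f)$$
for suitable $f,f',g,g'$. This proves the claim, and (T) gives the equality of the coupons \eqref{two}. Finally $\Turb(S)$ itself satisfies (T), since its conjugate pairs are conjugate by $\sigma$ in $\Rib(S)$.

(a) Here $K$ is a circle. If the relocation exchanges its two faces, we can let $\gamma_K$ cross $K$ just once. Then $k=\id$, and the coupons \eqref{two} are equal by (T0). Any other relocation is a composite of two of this kind. $\Box$

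\section{Turban categories have no finite definition}

A relocation of $K$ defines a tortile identity. We call it an \emph{interchange identity} if $K$ keeps its outer face, and a \emph{sphericity identity} if $K$ stays in the same face of $R$. Together these two families imply all tortile identities. The next theorem shows that neither can be shortened to a finite list, even in the presence of the whole of the other.

\begin{THEO}\label{infinite}
Let $\Phi$ be a set of tortile identities whose charts have a bounded number of edges, for instance a finite set. Let $\Psi$ be either the set of all interchange identities or the set of all sphericity identities. There is a twisted sovereign category which satisfies $\Phi$ and $\Psi$, but not {\rm(T0)}.
\end{THEO}

\begin{COR}
Neither the class of turban categories, nor the class defined by {\rm(T0)}, nor the class defined by {\rm(T)}, can be defined by finitely many first-order sentences in the language of twisted sovereign categories.
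\end{COR}

\begin{PROOF}
The language has two sorts, objects and morphisms, and each identity is a sentence in it. Each of the three classes is defined among twisted sovereign categories by a set of tortile identities. Its members satisfy (T0), by Theorem \ref{forget} and, for the first class, \cite[Theorem 4]{Br}. If the class were finitely axiomatizable, finitely many of these identities would define it, by the compactness theorem. This contradicts Theorem \ref{infinite}.
\end{PROOF}

\subsection*{Proof of Theorem \ref{infinite}}
Let $\Lambda$ consist of one colour. An interpretation of $S$ in $\Ch(\Lambda)$ acts on $\Ch(S)$ by substitution: edges are replaced by parallel strands and coupons by charted tangles, both in the chart and in space. Indeed, substitution is a twisted functor extending the evaluation functor.

Let $\bar u,\bar v$ be obtained by such a substitution from an identity $(u,v)$ in $\Phi\cup\Psi$. A \emph{step} is a replacement
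$$a(\id\otimes\bar u\otimes\id)b\ \longleftrightarrow\ a(\id\otimes\bar v\otimes\id)b$$
in $\Ch(\Lambda)$. Steps generate a monoidal congruence. The quotient $\C$ is a twisted sovereign category. It satisfies $\Phi$ and $\Psi$, since any interpretation in $\C$ lifts to $\Ch(\Lambda)$. Note that a step never changes the underlying tangle.

Suppose the charts in $\Phi$ have at most $m$ edges, and let $n=3^m+1$. Let $T$ be a tangle made of $n$ vertical strands $X_1,\dots,X_n$ and one closed component $Y$, with linking numbers
$$\mathrm{lk}(X_i,Y)=i\qquad(1\le i\le n).$$
A chart of $T$ is determined by the face of the $n$ vertical lines in which the circle lies, and by its sense of rotation.

\begin{LEM}
A step coming from $\Phi$ cannot change a chart of $T$.
\end{LEM}

\begin{PROOF}
Let $u=(\Gamma,\varphi)$ be the side of the identity which is being replaced, drawn in the small square $Q$ where the step takes place. Let $\Gamma_0$ be the union of the components of $\Gamma$ which meet $\partial Q$. Inside $Q$, the chart of $T$ lies in $N(\Gamma)$, and the arcs $X_i$ lie in $N(\Gamma_0)$.

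Suppose that $Y$ lies in $N(\Gamma_1)$, for a closed component $\Gamma_1$ of $\Gamma$. Count algebraically how often $X_i$ and $Y$ run along each edge of $\Gamma$. This gives cycles $\xi_i$ in $\Gamma_0$ relative to $\partial Q$, and a cycle $\zeta$ in $\Gamma_1$. The counts are the same in the chart and in space. Since $\varphi(\Gamma_0)$ and $\varphi(\Gamma_1)$ have disjoint neighbourhoods, and linking numbers depend only on homology classes in these neighbourhoods,
\begin{equation}\label{lk}
\mathrm{lk}(X_i,Y)=\mathrm{lk}(\varphi_*\xi_i,\varphi_*\zeta).
\end{equation}
In the chart, $X_i$ is an embedded arc which separates the square. Its algebraic intersection with a segment drawn across a band is therefore $-1$, $0$ or $1$. So there are at most $3^m$ possibilities for $\xi_i$. By \eqref{lk}, two of the $n$ linking numbers coincide, a contradiction.

Thus the closed components of $\Gamma$ become empty under the substitution. The same holds for those of the chart of $v$, which is isomorphic to $\Gamma$ as a labelled graph. By rigidity, the isomorphism is induced on $\Gamma_0$ by a planar isotopy of $Q$. So the step does not change the chart of $T$.
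\end{PROOF}

Now consider a step which relocates a component $K$. No $X_i$ passes through $K$, and if $Y$ does not lie in $K$ the chart of $T$ is unchanged. If $Y$ does lie in $K$, an interchange step preserves its sense of rotation, and a sphericity step preserves the face in which it lies.

Chart $T$ first with a clockwise circle on the far right, and then with an anticlockwise circle on the far left. For either choice of $\Psi$, no sequence of steps joins these two charted tangles. They have different values in $\C$, so (T0) fails by Theorem \ref{forget}. $\Box$

\begin{REM}
When $\Phi$ is finite, one vertical strand is enough. The coefficients of $\zeta$ also lie in $\{-1,0,1\}$, so the right side of \eqref{lk} is bounded in terms of $\Phi$. Hence the tortile identity
$$\tr^r_Y\big(\theta_{X\otimes Y}^{\,N}\big)=\tr^l_Y\big(\theta_{Y\otimes X}^{\,N}\big)$$
fails in $\C$ for all large $N$.
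\end{REM}

\section{Examples}

\subsection{Graded vector spaces}
Let $\C$ be the category of finite-dimensional vector spaces over a field $k$, graded by a group $G$, with its standard sovereign structure. A self-dual twist is any function $\theta:G\to k^*$ such that $\theta(1)=1$ and $\theta(g\m)=\theta(g)$ \cite[\S6.1]{Br}. Theorem \ref{main} applies to all of them.

Colour a link with linking matrix $(\ell_{ij})$ by lines of degrees $g_1,\dots,g_n$. The invariant of Corollary \ref{links} is
$$J=\prod_i\theta(g_i)^{\ell_{ii}}\prod_{i<j}\left(\frac{\theta(g_i)\theta(g_j)}{\theta(g_i\m g_j)}\right)^{\ell_{ij}}.$$
Indeed, a full twist along a transversal from the outer face to the inside of the $i$-th circle contributes $\theta(g_i)$, and adds $1$ to $\ell_{ii}$. One from the inside of the $i$-th circle to that of the $j$-th contributes $\theta(g_i\m g_j)$; it adds $1$ to $\ell_{ii}$ and $\ell_{jj}$, and $-1$ to $\ell_{ij}$. One with both ends in the same face changes neither side of the formula.

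Here (T0) and (T) are both equivalent to
\begin{equation}\label{quad}
\theta(xy)\,\theta(yz)\,\theta(zx)=\theta(xyz)\,\theta(x)\,\theta(y)\,\theta(z)\qquad(x,y,z\in G).
\end{equation}
To see this, apply (T0) to $L=t_{23}$, with degrees $y,z,x$. The braid $L^\sigma$ has the same linking matrix as $t_{123}t_{12}\m t_{23}\m t_1t_2t_3$, and hence the same value, which gives \eqref{quad}. Conversely, \eqref{quad} says that $\alpha$ and $\beta$ correspond under the flip of vector spaces. So do the two members of any conjugate pair, and (T) follows.

Equation \eqref{quad} means that $\theta(xy)/\theta(x)\theta(y)$ is a symmetric bicharacter. It fails for $G=\Zed/3$ when $\theta$ takes a value $t$ with $t^3\ne1$ on the two generators. So the assertion in \cite[\S6.1]{Br} that all these twists give turban categories needs the extra hypothesis \eqref{quad}. Already among these examples, Theorem \ref{main} covers categories which the turban conditions exclude.

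\subsection{Fusion categories}
Let $\C$ be a $k$-linear twisted sovereign category with finite-dimensional spaces of morphisms. Assume there is an object $G$ such that the identity of every object is a finite sum of morphisms factoring through $G$. In a fusion category, one can take the sum of the simple objects.

Take $\alpha$ and $\beta$ with all four colours equal to $G$. Let $\A$ be the subalgebra of $\End(G\otimes G)\times\End(G\otimes G)$ generated by the pairs
$$(f\otimes g,\ g\otimes f)\quad\text{and}\quad
\big((p\otimes q)\,\alpha^{\pm1}(i\otimes j),\ (q\otimes p)\,\beta^{\pm1}(j\otimes i)\big),$$
where the two signs agree, $f,g\in\End(G)$, $i,j:G\to G\otimes G$ and $p,q:G\otimes G\to G$.

\begin{PROP}
The category $\C$ satisfies {\rm(T)} if and only if $\tr^r_G\,a=\tr^l_G\,b$ for all $(a,b)\in\A$.
\end{PROP}

\begin{PROOF}
The algebra $\A$ is spanned by conjugate pairs, so the condition is necessary. Conversely, take a conjugate pair from $(X,Y)$ to itself. Decompose through $G$ the identity of each object occurring in it, including the four colours of each $(\alpha,\beta)^{\pm1}$. Since $\alpha$ and $\beta$ are natural in these colours, the pair becomes a sum of terms
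$$\big((r\otimes s)\,a\,(r'\otimes s'),\ (s\otimes r)\,b\,(s'\otimes r')\big),$$
with $(a,b)\in\A$, $r:G\to X$, $r':X\to G$, $s:G\to Y$ and $s':Y\to G$. The two partial traces of such a term are
$$r\,\tr^r_G\big((\id\otimes s's)a\big)\,r'\quad\text{and}\quad r\,\tr^l_G\big((s's\otimes\id)b\big)\,r'.$$
They are equal by hypothesis.
\end{PROOF}

It suffices to let $f,g,i,j,p,q$ run through bases, and $\A$ is spanned by products of at most $2\dim\End(G\otimes G)$ generators. For such a category, a finite computation therefore decides whether the invariants of graphs are independent of the chart.

\end{document}
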